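\documentclass[a4paper,leqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand\dx{{\,dx}}
\newcommand\G{\mathcal{G}}
\newcommand\K{\mathcal{K}}
\newcommand\EE{\mathcal{E}}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Multiple bound states of the NLS equation on metric graphs\\ with localized nonlinearities: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Serra and Tentarelli proved that the subcritical nonlinear Schr\"odinger equation on a noncompact metric graph, with the nonlinearity acting only on the bounded edges, has arbitrarily many bound states of prescribed mass when the mass is large. They also bounded the energies of these states in terms of solitons. We give a short proof of the full result that uses neither Palais--Smale sequences nor min--max theory. The bound states are fixed points of an energy--decreasing map of an $L^2$ ball into itself, and we count them by applying the Borsuk--Ulam theorem to the iterates of this map.
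\end{abstract}

\section{Introduction}

This note gives an elementary proof of the theorem of Serra and Tentarelli \cite{ST} on multiple bound states of prescribed mass for the NLS equation on metric graphs. We first describe the problem, leaving the definitions to Section \ref{setting}.

Let $\G$ be a noncompact connected metric graph, let $\K$ be its \emph{compact core}, the union of the bounded edges, and let $\kappa$ be the characteristic function of $\K$. For $p\in(2,6)$ and $\mu>0$, one looks for $u\in H^1(\G)$ and $\lambda\in\R$ such that
\begin{equation}\label{nls}
u''+\kappa(x)|u|^{p-2}u=\lambda u,\qquad \int_\G u^2\dx=\mu,
\end{equation}
with Kirchhoff conditions at the vertices. The associated energy is
\begin{equation}\label{energy}
E(u)=\frac12\int_\G|u'|^2\dx-\frac1p\int_\K|u|^p\dx .
\end{equation}

The difficulty is that mass can escape along the half--lines. The proof in \cite{ST}, which is the only one we know of, treats $E$ as a functional on the manifold of functions of mass $\mu$. It estimates the constrained differential, verifies the Palais--Smale condition at negative levels, and builds min--max classes from the Krasnosel'skii genus. It then invokes the Lusternik--Schnirelmann theorem on manifolds \cite[Proposition 10.8]{AM}, which in turn rests on a deformation lemma.

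Two observations make these steps unnecessary. First, we work in the convex set of functions of mass \emph{at most} $\mu$, with a Hilbert norm that does not include the mass on the half--lines. A gradient step followed by the projection onto this set is then a compact map $T$ that lowers the energy. Its fixed points of negative energy automatically have mass exactly $\mu$ (Section \ref{descent}), so loss of mass never has to be analyzed.

Second, the fixed points can be counted along orbits of $T$ (Section \ref{proof}). If there are finitely many, some hyperplane avoids them all. Among the orbits issuing from a symmetric $(j-1)$--sphere, the Borsuk--Ulam theorem finds one that meets this hyperplane at $j-1$ widely separated times. Each meeting costs a fixed amount of energy, and in each of the $j$ long time intervals that the meetings determine, the orbit comes close to a fixed point.

To state the result, let $\varphi_\mu$ be the \emph{soliton} of mass $\mu$, that is, the positive even minimizer of
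\[
\EE(u)=\frac12\int_\R|u'|^2\dx-\frac1p\int_\R|u|^p\dx
\]
among the functions $u\in H^1(\R)$ with $\int_\R u^2\dx=\mu$.

\begin{theorem}[{\cite[Theorem 1.1]{ST}}]\label{main}
Assume that $\G$ is connected and noncompact, that $\K\neq\emptyset$ and that $2<p<6$. Set $\beta=\frac{p-2}{6-p}$. Given $k\in\N$, there is $\mu_k>0$ with the following property. Whenever $\mu\ge\mu_k$, there are $k$ distinct pairs $\pm u_1,\dots,\pm u_k$ of bound states of mass $\mu$, whose multipliers $\lambda_1,\dots,\lambda_k$ are positive and whose energies satisfy
\begin{equation}\label{levels}
E(u_j)\le\frac{1}{j^{2\beta}}\,\EE(\varphi_\mu)+\sigma_k(\mu)<0,\qquad j=1,\dots,k.
\end{equation}
Here $0<\sigma_k(\mu)\le Ce^{-a\mu^\beta}$, with constants $C,a>0$ independent of $\mu$.
\end{theorem}

\begin{remark}
The bound on $\sigma_k$ is the exponential decay obtained in \cite{ST}. No result of \cite{ST} is used below. Besides the explicit form of the solitons, we need only basic facts on Hilbert spaces and on $H^1$ in dimension one, the Lagrange multiplier rule, and the Borsuk--Ulam theorem in $\R^n$.
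\end{remark}

Several of the ingredients have a history. The test functions, linear combinations of truncated solitons placed on one edge, are those of \cite{ST}; here they need no renormalization and their estimate is shorter. Replacing the $L^2$ sphere by the ball was proposed by Bieganowski and Mederski \cite{BM} for ground states in $\R^N$, and a min--max theory that covers convex constraints is due to Szulkin \cite{Sz}. The map $T$ is one step of the gradient projection method \cite{Go}.

Our counting statement, Proposition \ref{count}, is an instance of the Lusternik--Schnirelmann principle, which Rudyak and Schlenk \cite{RS} developed for maps with a Lyapunov function. The direct proof we give is a discrete version of the argument by breaking of trajectories used for cup--length estimates by Floer \cite{Fl} and Hofer \cite{Ho}; see Albers and Hein \cite{AH}. Borsuk's theorem was combined with an iteration, for nonlinear spectral problems, by Buslaev and Tikhomirov \cite{BT}; see also \cite{EL}. What we add is the choice of a setting in which these ideas give a short and complete proof of Theorem \ref{main}.

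Finally, we mention some related results. Ground states and nonexistence for \eqref{nls} are studied in \cite{T,ST2}. Multiplicity at fixed mass is obtained by min--max methods in \cite{Do} for compact graphs, in \cite{CGJT} for $p>6$, and in \cite{DGS} for the defocusing equation. When the nonlinearity acts on the whole graph, constrained minimization gives one positive bound state of large mass for each bounded edge \cite{AST,Liu}, a number that does not grow with the mass.

\section{Functional setting}\label{setting}

As in \cite{ST}, a metric graph $\G$ consists of finitely many edges, each identified with a bounded interval or with $[0,+\infty)$, glued at their endpoints. Loops and multiple edges are allowed. We assume throughout that $\G$ is connected and has both bounded and unbounded edges, so that every half--line starts at a vertex of $\K$. Functions are real valued, and $H^1(\G)$ is the space of continuous functions on $\G$ that are of class $H^1$ on each edge.

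\begin{definition}
A \emph{bound state of mass $\mu$}, with multiplier $\lambda\in\R$, is a function $u\in H^1(\G)$ that satisfies \eqref{nls}, the differential equation holding on each edge, and whose outgoing derivatives add up to zero at every vertex.
\end{definition}

A function $u\in H^1(\G)$ of mass $\mu$ is a bound state with multiplier $\lambda$ as soon as
\begin{equation}\label{weak}
\int_\G u'v'\dx-\int_\K|u|^{p-2}uv\dx+\lambda\int_\G uv\dx=0\qquad\forall v\in H^1(\G).
\end{equation}
Indeed, test functions supported inside an edge give the equation, and an integration by parts then gives the vertex conditions.

Let $V$ be the space of continuous functions on $\G$ that are locally absolutely continuous on each edge and satisfy $u'\in L^2(\G)$, with
\[
(u,v)=\int_\G u'v'\dx+\int_\K uv\dx,\qquad \|u\|^2=(u,u).
\]
The map $u\mapsto(u|_\K,u'|_{\G\setminus\K})$ is an isometry of $V$ onto $H^1(\K)\times L^2(\G\setminus\K)$. Hence $V$ is a Hilbert space, convergence in $V$ implies pointwise convergence, and the restriction $V\to C(\K)$ is compact. In particular, $E$ is continuous on $V$. \emph{All topological notions below refer to the norm of $V$.}

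For $\mu>0$ and $c<0$ we put
\[
B=\Big\{u\in V:\int_\G u^2\dx\le\mu\Big\},\qquad B^c=\{u\in B:E(u)\le c\}.
\]
The set $B$ is contained in $H^1(\G)$. It is convex, symmetric and, by Fatou's lemma, closed. The set $B^c$ is closed and symmetric, and $0\notin B^c$.

\begin{lemma}\label{bounded}
The set $B^c$ is bounded.
\end{lemma}

\begin{proof}
Let $u\in B^c$ and $x\in\G$. Integrating $(u^2)'$ along a simple path from $x$ to infinity gives $u(x)^2\le2\sqrt\mu\,\|u'\|_{L^2(\G)}$. Since $E(u)<0$,
\[
\frac p2\|u'\|_{L^2(\G)}^2\le\int_\K|u|^p\dx\le\mu\big(2\sqrt\mu\,\|u'\|_{L^2(\G)}\big)^{(p-2)/2}.
\]
As $(p-2)/2<2$, this bounds $\|u'\|_{L^2(\G)}$, and $\|u\|^2\le\|u'\|_{L^2(\G)}^2+\mu$.
\end{proof}

\section{Truncated solitons}\label{solitons}

We recall the classical formulas (see e.g.\ \cite{Ca})
\begin{equation}\label{sol}
\varphi_m(x)=m^{\frac2{6-p}}\varphi_1(m^\beta x),\qquad
\varphi_1(x)=A_p\operatorname{sech}^{\frac2{p-2}}(a_px),
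\end{equation}
where $A_p,a_p>0$, and
\begin{equation}\label{solen}
\EE(\varphi_m)=m^{2\beta+1}\EE(\varphi_1)<0 .
\end{equation}
We write $I=\int_\R\varphi_1^{p-1}\dx$.

\begin{lemma}\label{cut}
For $m,\tau>0$, the function $\psi=(\varphi_m-\varphi_m(\tau))^+\in H^1(\R)$ is supported in $[-\tau,\tau]$ and satisfies
\[
\int_\R\psi^2\dx\le m,\qquad \EE(\psi)\le m^{2\beta+1}\big(\EE(\varphi_1)+I\varphi_1(\tau m^\beta)\big).
\]
\end{lemma}

\begin{proof}
The claims on the support and the mass are clear. Moreover $|\psi'|\le|\varphi_m'|$, and $0\le\varphi_m-\psi\le\varphi_m(\tau)$ gives $\varphi_m^p-\psi^p\le p\,\varphi_m(\tau)\varphi_m^{p-1}$. Hence
\[
\EE(\psi)\le\EE(\varphi_m)+\varphi_m(\tau)\int_\R\varphi_m^{p-1}\dx .
\]
We conclude by \eqref{sol} and \eqref{solen}, since $\frac{2p}{6-p}-\beta=2\beta+1$.
\end{proof}

\section{The descent map}\label{descent}

On $V$ the energy is a difference of convex functionals:
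\[
E(u)=\frac12\|u\|^2-\Psi(u),\qquad \Psi(u)=\int_\K\Big(\frac{u^2}{2}+\frac{|u|^p}{p}\Big)\dx .
\]
Let $Nu\in V$ be the gradient of $\Psi$ at $u$, defined by
\[
(Nu,v)=\int_\K\big(u+|u|^{p-2}u\big)v\dx\qquad\forall v\in V .
\]
For $u\in B$ we define
\[
Tu=\text{the unique point of $B$ nearest to $Nu$}.
\]
The map $N$ is the compact restriction $V\to C(\K)$ followed by a continuous map $C(\K)\to V$. The projection onto the closed convex symmetric set $B$ is $1$--Lipschitz and odd. Therefore \emph{$T:B\to B$ is odd and continuous, and it sends bounded sets to relatively compact sets.}

\begin{proposition}\label{T}
Let $u\in B$.
\begin{itemize}
\item[(i)] If $Tu\ne u$, then $E(Tu)<E(u)$.
\item[(ii)] If $Tu=u$ and $E(u)<0$, then $u$ is a bound state of mass $\mu$ with positive multiplier.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By convexity, $\Psi(v)\ge\Psi(u)+(Nu,v-u)$ for every $v\in V$, that is,
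\[
E(v)-E(u)\le\frac12\|v-Nu\|^2-\frac12\|u-Nu\|^2 .
\]
If $v=Tu\neq u$, the right--hand side is negative by the definition of $T$.

(ii) The function $u$ minimizes $Q(v)=\frac12\|v-Nu\|^2$ on $B$, and
\[
Q'(u)v=(u-Nu,v)=\int_\G u'v'\dx-\int_\K|u|^{p-2}uv\dx .
\]
In particular $Q'(u)u\le2E(u)<0$. For every $t>1$ close to $1$ we thus have $Q(tu)<Q(u)$, and so $tu\notin B$. This shows that $u$ has mass exactly $\mu$. It follows that $u$ minimizes $Q$ among the functions of mass $\mu$ in $H^1(\G)$, and the Lagrange multiplier rule in $H^1(\G)$ gives \eqref{weak}. The choice $v=u$ yields $\lambda\mu=-Q'(u)u>0$.
\end{proof}

\section{Proof of the main result}\label{proof}

Let $S^{j-1}$ be the unit sphere of $\R^j$. The Borsuk--Ulam theorem states that \emph{every odd continuous map $S^{j-1}\to\R^{j-1}$ has a zero} \cite[Theorem 2.1.1]{Ma}. For $j=1$ this is trivially true.

\begin{proposition}\label{count}
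Let $c<0$. If there is an odd continuous map $h:S^{j-1}\to B^c$, then $T$ has at least $j$ distinct pairs $\pm z$ of fixed points in $B^c$.
\end{proposition}

\begin{proof}
By Lemma \ref{bounded} and Proposition \ref{T}(i), the closure $Y$ of $T(B^c)$ is a compact subset of $B^c$. The function
\[
D(u)=E(u)-E(Tu)
\]
is continuous and nonnegative on $Y$, and its zero set in $Y$ is the set $F$ of fixed points of $T$ in $B^c$. The set $F$ is symmetric, and we may assume that it is finite. Since $0\notin F$ and $V$ is not a finite union of hyperplanes, there is $w\in V$ such that $(z,w)\ne0$ for all $z\in F$. By compactness, there is $\delta>0$ such that
\begin{equation}\label{delta}
D(u)\ge\delta\qquad\text{for all $u\in Y$ with $(u,w)=0$.}
\end{equation}

Fix $n\in\N$. The iterates of $T$ are odd and continuous, so the Borsuk--Ulam theorem provides $\theta\in S^{j-1}$ such that the orbit $v_t=T^th(\theta)\in Y$, $t=1,2,\dots$, satisfies
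\begin{equation}\label{hits}
(v_n,w)=(v_{2n},w)=\dots=(v_{(j-1)n},w)=0 .
\end{equation}
The sum $\sum_{t\ge1}D(v_t)$ telescopes, and is at most $R=\max_YE-\min_YE$. Hence, for each $i=1,\dots,j$, there is a time $t$ with $(i-1)n<t\le in$ at which the point $z_{i,n}=v_t$ satisfies
\[
D(z_{i,n})\le R/n .
\]
The energy does not increase along the orbit. By \eqref{delta} and \eqref{hits}, for $1\le i<j$,
\[
E(z_{i,n})-E(z_{i+1,n})\ge E(v_{in})-E(v_{in+1})=D(v_{in})\ge\delta .
\]

Now let $n\to\infty$. Along a subsequence, $z_{i,n}\to z_i\in Y$ for every $i$. Then $D(z_i)=0$, so $z_i\in F$, and $E(z_1)>\dots>E(z_j)$. As $E$ is even, the pairs $\pm z_1,\dots,\pm z_j$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a bounded edge $[0,L]$, let $\tau=L/(2k)$, and define
\[
\sigma_k(\mu)=I\mu^{2\beta+1}\varphi_1\big(\tau(\mu/k)^\beta\big),\qquad
c_j=j^{-2\beta}\EE(\varphi_\mu)+\sigma_k(\mu).
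\]
By \eqref{sol}, $\sigma_k(\mu)\le Ce^{-a\mu^\beta}$ with $C,a>0$ depending only on $p$, $k$ and $L$. By \eqref{solen}, there is then $\mu_k$ such that $c_1\le\dots\le c_k<0$ for all $\mu\ge\mu_k$. Fix such a $\mu$.

Given $j\le k$, let $\psi$ be the function of Lemma \ref{cut} with $m=\mu/j$. For $\theta\in S^{j-1}$ set
\[
h(\theta)(x)=\sqrt j\,\sum_{i=1}^j\theta_i\,\psi\big(x-(2i-1)\tau\big)\quad\text{on }[0,L],
\]
and $h(\theta)=0$ on the rest of $\G$. The summands have nonoverlapping supports and vanish at $0$ and $L$. Thus $h:S^{j-1}\to V$ is odd and continuous, and $h(\theta)$ has mass $j\int_\R\psi^2\dx\le\mu$. Jensen's inequality gives $\sum_i(j\theta_i^2)^{p/2}\ge j$, so that
\[
E(h(\theta))=\frac j2\int_\R|\psi'|^2\dx-\frac1p\sum_{i=1}^j(j\theta_i^2)^{p/2}\int_\R\psi^p\dx\le j\,\EE(\psi).
\]
By Lemma \ref{cut}, and since $\varphi_1$ decreases on $[0,+\infty)$,
\[
j\,\EE(\psi)\le j^{-2\beta}\mu^{2\beta+1}\Big(\EE(\varphi_1)+I\varphi_1\big(\tau(\mu/j)^\beta\big)\Big)\le c_j .
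\]
Hence $h$ takes values in $B^{c_j}$, and by Proposition \ref{count} this set contains at least $j$ pairs of fixed points of $T$.

For $j=1,\dots,k$ in turn, we can therefore pick a fixed point $u_j\in B^{c_j}$ different from $\pm u_1,\dots,\pm u_{j-1}$. By Proposition \ref{T}(ii), the functions $\pm u_j$ are bound states of mass $\mu$ with $\lambda_j>0$. The inequality $E(u_j)\le c_j<0$ is \eqref{levels}.
\end{proof}

We close with two complements noted in \cite{ST}, which also follow from this proof. First, $u_1$ can be taken to be a ground state. Since $T$ does not increase the energy, a minimizer of $E$ on the compact set $\overline{T(B^{c_1})}$ minimizes $E$ on all of $B$, and it is a fixed point by Proposition \ref{T}(i). Second, the nonlinearity may act on a single bounded edge. It suffices to restrict the terms containing $|u|^p$ or $|u|^{p-2}u$ to that edge and to place the test functions there.

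\end{document}
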